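\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ThreeSUM}{\textsf{3SUM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Tall Boxes, Few Orders, and \ThreeSUM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\o nlund and Pettie proved that \ThreeSUM{} on $n$ real numbers has a 4-linear decision tree of depth $O(n^{3/2}\sqrt{\log n})$, a deterministic algorithm running in $O(n^2/(\log n/\log\log n)^{2/3})$ time, and a randomized algorithm running in $O(n^2(\log\log n)^2/\log n)$ time.

We give a short, self-contained proof of all three statements. One deterministic algorithm, made of sorting and binary search, meets both time bounds. It cuts the matrix of pairwise sums into tall, narrow boxes. The boxes of a horizontal strip have at most $\sqrt n$ different sorted orders, and boxes that share an order can be recognized without reading their entries. No dominance reporting, cuttings, word packing, or randomness is needed. The counting lemma behind the algorithm also gives the decision tree, with depth $O(n^{3/2})$, by a halving argument of Fredman.
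\end{abstract}

\section{Introduction}

Much of the theory of hardness inside $\mathbf P$ was built on a few problems whose textbook algorithms seemed impossible to beat. This paper asks how little is needed to beat the textbook algorithm for one of them.

\begin{description}
\item[\ThreeSUM:] The input is a set $A$ of $n$ reals. Decide whether $a+b+c=0$ for some $a,b,c\in A$.
\end{description}

We use the two models of Gr\o nlund and Pettie~\cite{GP}. An \emph{$s$-linear decision tree} branches on the signs of linear expressions, each involving at most $s$ input numbers. An \emph{algorithm} runs on a RAM with $O(\log n)$-bit words, where reals can only be added and compared. Logarithms are in base 2.

\subsection{The \ThreeSUM{} Conjectures}

The conjecture that \ThreeSUM{} needs $\Omega(n^2)$ time was the source of many conditional lower bounds in geometry~\cite{GO}, and an integer variant played the same role for dynamic data structures~\cite{Pat}. It does hold for 3-linear decision trees~\cite{Eri,AC}. Gr\o nlund and Pettie refuted it in 2014. The weaker conjecture, that $O(n^{2-\epsilon})$ time is impossible for every $\epsilon>0$, fell in 2026, as reported by Alman and Vassilevska Williams~\cite{AV}. Chan, Itakura, Ma, and Yu~\cite{CIMY} then obtained such a bound deterministically for real inputs.

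\subsection{Algorithms, Decision Trees, and Their Proofs}

The algorithms of~\cite{GP} cut the matrix $A+A$ into small square boxes, sort every box, and run binary searches in the boxes. The difficulty is to sort a box in much less time than it takes to read it. The warm-up algorithm in~\cite{GP} enumerates all permutations of a box and matches them to boxes by high-dimensional dominance reporting~\cite{Chan08}. It saves less than a $\sqrt{\log n}$ factor. To reach the final bounds, each box is further divided into layers between pairs of contours. The contours and the orders of the layers are enumerated and packed into words, and the layers are kept small by a grid or by random sampling.

Freund~\cite{Freund} and Gold and Sharir~\cite{GS} refined this scheme to get $O(n^2\log\log n/\log n)$ deterministic time. Chan~\cite{Chan19} saved nearly a second logarithm, using cuttings in near-logarithmic dimension together with word packing. The deterministic algorithm of~\cite{CIMY} is a reduction to the computation of selected entries of a rectangular matrix product, which is itself the subject of~\cite{AV}.

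For decision trees, Gold and Sharir~\cite{GS} achieved expected depth $O(n^{3/2})$ with 4-linear tests by randomized fractional cascading. Kane, Lovett, and Moran~\cite{KLM} achieved depth $O(n\log^2 n)$, but their tests are 6-linear.

\subsection{New Results}

Our contribution is a simpler proof of the following theorem, which contains the main theorem of~\cite{GP}.

\begin{theorem}\label{thm:main}
\ThreeSUM{} has
\begin{enumerate}
\item[(a)] a deterministic 4-linear decision tree of depth $O(n^{3/2})$, and
\item[(b)] a deterministic algorithm with worst-case running time $O(n^2(\log\log n)^2/\log n)$.
\end{enumerate}
\end{theorem}

Part (a) implies the depth bound of~\cite[Theorem 1.1]{GP}. Part (b) gives its randomized time bound with probability 1. It also gives its deterministic time bound, since
\[
(\log\log n)^2/\log n=o\bigl((\log\log n/\log n)^{2/3}\bigr).
\]
The algorithm is slower than those of~\cite{Freund,GS,Chan19,CIMY}. Its merit is that it has no subroutines other than mergesort and binary search. Apart from these two, everything we use is proved below.

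\subsection{An Overview}

Like~\cite{GP}, we start from \emph{Fredman's trick}~\cite{FredAPSP}, the identity
\begin{equation}\label{eq:trick}
(a+b)-(a'+b')=(b-b')-(a'-a).
\end{equation}
It shows that the order of a box is determined by where its column differences fall among its row differences. For a box with $h$ rows and $g$ columns, this information is a list of $g^2$ integers, which we call the \emph{signature}. The signature of a square box is as long as the box, so computing it saves nothing. We take $h$ much larger than $g$. The signature is then much shorter than the box, and we can afford to compute it directly for every box. Once the rows are fixed, a signature depends on only $g$ reals, so only $h^{O(g)}$ signatures can occur. We sort one box per signature and reuse the result.

This use of tall boxes is the new step, as far as we know, and it replaces all the machinery for sorting boxes described above. The other ingredients are borrowed. The walk through the boxes and the outline of the decision tree are from~\cite{GP}. Ranks of differences were used as table keys for shortest paths by Takaoka~\cite{Tak}, building on~\cite{FredAPSP}. Closest to our algorithm is Chan's~\cite{Chan19}, which also views a group of numbers as a point and shares work among the points of a cell, though it has to construct the cells as a cutting. The halving argument is Fredman's~\cite{FredSort}, and Chan and Zheng~\cite{CZ} extended it from sorting to general searches. Part (a) is a direct application of their method, and we claim no novelty for it.

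Section~\ref{sec:lemmas} proves two lemmas and Section~\ref{sec:walk} describes the walk. Sections~\ref{sec:tree} and~\ref{sec:alg} prove parts (a) and (b), respectively.

\section{Useful Lemmas}\label{sec:lemmas}

Given affine functions $f_1,\dots,f_m$ on $\R^d$, the \emph{pattern} of a point $z$ is $(\sgn f_1(z),\dots,\sgn f_m(z))\in\{-1,0,1\}^m$. The first lemma is a crude form of the classical count of the faces of an arrangement~\cite{Buck}.

\begin{lemma}\label{lem:count}
Any $m$ affine functions on $\R^d$ have at most $(2m+1)^d$ patterns.
\end{lemma}

\begin{proof}
We use induction on $m$. There is one pattern if $m=0$ or $d=0$. Otherwise, group the points into \emph{cells} by their patterns under $f_1,\dots,f_{m-1}$. There are at most $(2m-1)^d$ cells, and each is convex. If $f_m$ is constant, it splits no cell. If not, it splits only cells that meet the hyperplane $f_m=0$, each into at most three parts. By induction applied within that hyperplane, at most $(2m-1)^{d-1}$ cells meet it. The total is at most $(2m-1)^d+2(2m-1)^{d-1}\le(2m+1)^d$.
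\end{proof}

A list $Y$ with $r$ distinct real values cuts the line into $2r+1$ \emph{pieces}, namely $r$ points and $r+1$ open intervals. Number them from left to right. The \emph{place} of $x$ in $Y$ is the number of the piece containing $x$. For fixed $Y$, knowing the place of $x$ is the same as knowing $\sgn(x-y)$ for all $y\in Y$.

The second lemma is needed only for the decision tree. Let $F$ be a finite family of linear forms in an unknown input $z\in\R^n$, and consider two operations.
\begin{itemize}
\item A \emph{test} returns $\sgn f(z)$ for a form $f\in F$.
\item A \emph{search} takes forms $x,y_1,\dots,y_r$, with each $x-y_k$ in $F$ or $-F$, and returns the place of $x(z)$ in $(y_1(z),\dots,y_r(z))$. It may be issued only if the outcomes of earlier operations imply the order of the $y_k(z)$, including ties.
\end{itemize}

\begin{lemma}[after \cite{FredSort,CZ}]\label{lem:halve}
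Suppose $F$ has $\Pi$ patterns. A deterministic procedure that accesses $z$ only through at most $q$ operations can be simulated with at most $2q+2\log\Pi$ tests.
\end{lemma}

\begin{proof}
Call a pattern \emph{live} if it agrees with all tests made so far. The pattern of $z$ is always live. We maintain that all inputs with live patterns give the same outcomes to the completed operations. A test is simply performed.

When a search is issued, all these inputs order the $y_k$ in the same way, so each live pattern dictates a place for $x$. Let $p$ be a median of these places, counted with multiplicity. Testing $x$ against the at most two endpoints of piece $p$ shows whether the true place is less than, equal to, or greater than $p$. If it equals $p$, the search is complete and all surviving patterns dictate $p$. Otherwise at least half of the live patterns die, and we try again with the new median. Over the whole procedure, at most $\log\Pi$ tries fail. Each failed try costs at most two tests, and each operation costs at most two more.
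\end{proof}

\section{The Quadratic Algorithm, Box by Box}\label{sec:walk}

Sort $A$ and cut it into consecutive groups in two ways: \emph{row groups} $A_1,\dots,A_{\ceil{n/h}}$ of size $h$, and \emph{column groups} $B_1,\dots,B_{\ceil{n/g}}$ of size $g$. Fill up the last group of each kind with copies of $\max A$. The \emph{box} $M_{ij}$ is the $h\times g$ matrix
\[
M_{ij}(s,t)=A_i(s)+B_j(t).
\]
We must decide whether some box contains $-c$ for some $c\in A$. The following \emph{walk} does so. For $h=g=1$ it is the textbook quadratic algorithm.

\begin{enumerate}
\item For each $c\in A$, set $i\gets1$ and $j\gets\ceil{n/g}$, and repeat while $i\le\ceil{n/h}$ and $j\ge1$:
\begin{enumerate}
\item[1.1.] Look up $-c$ in $M_{ij}$. If it is there, answer ``yes'' and stop.
\item[1.2.] If $\max A_i+\min B_j+c>0$, set $j\gets j-1$. Otherwise set $i\gets i+1$.
\end{enumerate}
\item Answer ``no.''
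\end{enumerate}

\begin{lemma}\label{lem:walk}
The walk solves \ThreeSUM{} in at most $n(\ceil{n/h}+\ceil{n/g})$ iterations.
\end{lemma}

\begin{proof}
Each iteration discards a row or a column of boxes, which gives the bound. We check that no discarded box contains $-c$. At Step 1.2, the box $M_{ij}$ does not contain $-c$, so its entry $\mu=\max A_i+\min B_j$ differs from $-c$. The other remaining boxes of column $j$ are the $M_{i'j}$ with $i'>i$, and their entries are at least $\mu$. So column $j$ can be discarded if $\mu>-c$. The other remaining boxes of row $i$ are the $M_{ij'}$ with $j'<j$, and their entries are at most $\mu$. So row $i$ can be discarded if $\mu<-c$.
\end{proof}

\section{A Subquadratic Decision Tree}\label{sec:tree}

Take $h=g=\ceil{\sqrt n}$, so that $B_i=A_i$. Let $z\in\R^n$ be the input, and let $F$ consist of all forms $z_s+z_t-z_u-z_v$ and $z_s+z_t+z_u$, with repeated indices allowed.

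\begin{enumerate}
\item Mergesort $A$ and form the groups.
\item Let $D$ be the list of all differences $a-a'$ with $a,a'$ in the same group. Sort $D$ by insertion, using one search per element.
\item Run the walk, using one search for Step 1.1 and one test for Step 1.2.
\end{enumerate}

\paragraph{Correctness.}
Every comparison involved is the sign of a form in $F$ or $-F$. Each search in Step 2 is into a list whose order, including ties, was found by the preceding searches. After Step 2 the order of $D$ is known, and by~\eqref{eq:trick} it implies the order of every box. Hence the searches in Step 3 may be issued as well. The answer is correct by Lemma~\ref{lem:walk}.

\paragraph{Efficiency.}
The three steps use $q=O(n\log n+ng+n^2/g)=O(n^{3/2})$ operations. Since $|F|\le2n^4$, Lemma~\ref{lem:count} gives $\log\Pi\le n\log(4n^4+1)=O(n\log n)$. Lemma~\ref{lem:halve} turns the procedure into a decision tree of depth $O(n^{3/2})$ whose tests come from $F$ and are therefore 4-linear. This proves Theorem~\ref{thm:main}(a).\qed

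\section{A Subquadratic Algorithm}\label{sec:alg}

Now make the boxes tall. Set
\[
\ell=\floor{\log n},\qquad h=\ell^3,\qquad g=\left\lfloor\frac{\ell}{18\ceil{\log\ell}}\right\rfloor .
\]
We may assume that $n$ is large enough that $g\ge1$, and in particular $\ell\ge3$. The boxes $M_{ij}$ with a fixed $i$ form a \emph{strip}.

\begin{enumerate}
\item Sort $A$ and form the groups.
\item For each strip $i$:
\begin{enumerate}
\item[2.1.] Sort the row differences $D_i=\{A_i(s')-A_i(s): 1\le s,s'\le h\}$ and remove duplicates.
\item[2.2.] For each $j$, find by binary search the place in $D_i$ of each column difference $B_j(t)-B_j(t')$, $1\le t,t'\le g$. These $g^2$ integers, listed in a fixed order of the pairs $(t,t')$, are the \emph{signature} of $M_{ij}$.
\item[2.3.] Mergesort the indices $j$ lexicographically by signature, so that equal signatures become adjacent.
\item[2.4.] For each signature that occurs, sort one box with that signature, and store the result as an array of positions $(s,t)$. Give every box of the strip with that signature a pointer to this array.
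\end{enumerate}
\item Run the walk. For Step 1.1, do a binary search along the array of $M_{ij}$, computing $A_i(s)+B_j(t)$ at each position $(s,t)$ that is probed.
\end{enumerate}

\paragraph{Correctness.}
By~\eqref{eq:trick},
\[
M_{ij}(s,t)-M_{ij}(s',t')=\bigl(B_j(t)-B_j(t')\bigr)-\bigl(A_i(s')-A_i(s)\bigr).
\]
For fixed $i$, the sign of the right side is determined by the signature. Two boxes of a strip with equal signatures therefore agree on every comparison between positions, including ties, and an array that sorts one sorts the other. So the lookups in Step 3 are correct, and Lemma~\ref{lem:walk} applies.

\paragraph{Efficiency.}
Fix a strip $i$ and regard $B_j$ as a point $y\in\R^g$. The signature of $M_{ij}$ is determined by the pattern of this point under the affine functions
\[
y\mapsto y_t-y_{t'}-\delta\qquad(1\le t,t'\le g,\ \ \delta\in D_i).
\]
These functions do not depend on $j$, and there are at most $g^2h^2\le\ell^8$ of them. By Lemma~\ref{lem:count}, the number of signatures in the strip is at most
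\[
(2\ell^8+1)^g\le\ell^{9g}\le2^{\ell/2}\le\sqrt n .
\]
The time spent on one strip is thus
\[
\underbrace{O(h^2\log h)}_{\text{Step 2.1}}
+\underbrace{O\Bigl(\frac ng\,g^2\log h\Bigr)}_{\text{Step 2.2}}
+\underbrace{O\Bigl(\frac ng\,g^2\log n\Bigr)}_{\text{Step 2.3}}
+\underbrace{O\Bigl(\sqrt n\,gh\log(gh)+\frac ng\,g^2\Bigr)}_{\text{Step 2.4}}
=O(n\ell^2).
\]
There are $\ceil{n/\ell^3}$ strips, so Steps 1 and 2 take $O(n^2/\log n)$ time. By Lemma~\ref{lem:walk}, Step 3 has $O(n^2/g)$ iterations, each taking $O(\log(gh))=O(\log\log n)$ time. Since $g=\Theta(\log n/\log\log n)$, the total is $O(n^2(\log\log n)^2/\log n)$.

\paragraph{Implementation.}
Reals are only added and compared. A difference is stored as a pair of indices, two differences are compared through~\eqref{eq:trick}, and $-c$ is compared with $a+b$ through the sign of $a+b+c$. Every other stored item is an integer or pointer of $O(\log n)$ bits. A signature occupies $g^2$ separate words, as charged above. Two-dimensional tables are arrays of pointers to arrays, so addressing needs no multiplication. This proves Theorem~\ref{thm:main}(b).\qed

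\section{Conclusion}

Both halves of the theorem rest on one fact: $m$ linear comparisons on $d$ reals have at most $(2m+1)^d$ joint outcomes. For the decision tree $d=n$, and the fact says that guessing the median is seldom wrong. For the algorithm $d=\Theta(\log n/\log\log n)$, and it says that most boxes repeat an order that has already been computed. The algorithm never constructs an arrangement or lists the possible orders.

Its running time is dominated by the $O(\log\log n)$ cost of each lookup. It would be interesting to find an equally plain way to make that cost constant on average, as Lemma~\ref{lem:halve} does for decision trees.

\end{document}
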